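\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}

\title[Four lines and an octahedron]{Four lines and an octahedron:
a short proof that a spectral product can have a non-spectral factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Somlai disproved a conjecture of Greenfeld and Lev by finding bounded sets
$A,B\subset\R^3$ such that $A\times B$ is spectral and $A$ is not. His proof
rests on the existence of a tile with no spectrum. We give a short,
self-contained proof that uses no tilings. The set $A$ is built from four lines
in a finite group, and it fails to be spectral because their total size is not
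divisible by~$9$. The set $B$ consists of six cubes at the vertices of an
octahedron, and it supplies the missing factor of~$3$.
\end{abstract}

\maketitle

\section{Introduction}

Write $e(t)=e^{2\pi i t}$ and $[k]=\{0,1,\dots,k-1\}$. A bounded set
$\Omega\subset\R^d$ of positive measure is \emph{spectral} if $L^2(\Omega)$ has
an orthogonal basis $\{e(\lambda\cdot x)\}_{\lambda\in\Lambda}$. The set of
frequencies $\Lambda\subset\R^d$ is then a \emph{spectrum} of $\Omega$. A
product of spectral sets is spectral. Greenfeld and Lev \cite{GL} conjectured
the converse (see also \cite{K}), and Somlai \cite{S} disproved it.

\begin{theorem}[Somlai]
There are bounded measurable sets $A,B\subset\R^3$ such that $A$ is not
spectral but $A\times B$ is spectral in $\R^6$.
\end{theorem}

\subsection*{Previous proofs}
Somlai observed that if $X$ tiles a finite abelian group with complement $Y$,
then $X\times Y$ is spectral. He took $X$ to be a non-spectral tile and passed
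to Euclidean space by the transfer theorems of \cite{KM1,M}. The difficulty is
thus in the non-spectral tile. The one he used is due to Farkas, Matolcsi and
M\'ora \cite{FMM}. It requires a $6\times6$ Hadamard matrix, a specially
adjusted $18\times6$ matrix whose rows tile $\Z_{24}$, and a generic stacking
of tiling complements.

The simplest route we know of is to use instead Zhang's recent non-spectral
tile in $\Z_{60}\times\Z_{12}$ \cite[Section~3]{Z}, which even gives
$A,B\subset\R^2$. Before the transfer, this route has five steps:
\begin{enumerate}
\item check that a tabulated $12$-point set tiles $\Z_{12}^2$ with three given
complements;
\item show by a parity count that these complements have no common spectrum;
\item stack them in five layers, and check by cases that their Fourier
transforms do not cancel;
\item deduce by pigeonholing that the stack is not spectral;
\item apply Somlai's observation.
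\end{enumerate}

\subsection*{What is new}
We prove the theorem without a non-spectral tile, for the following explicit
sets. Let $n=3\cdot512$, and define four vectors in $\Z_n^2$ by
\[
d_j=(512j,\,1)\quad(j=0,1,2),\qquad d_3=(1,0).
\]
Identify $\Z_n^3$ with $[n]^3\subset\Z^3$, and put
\[
E=\{(t\,d_j,\ jn/4): t\in\Z_n,\ j\in[4]\},\qquad
F=\{(\pm1,0,0),\,(0,\pm1,0),\,(0,0,\pm1)\}.
\]
So $E\subset\Z_n^3$ consists of four lines at different heights, $|E|=4n$, and
$F\subset\Z^3$ is the vertex set of an octahedron. We show that the theorem
holds with
\begin{equation}\label{eq:AB}
A=E+n[100]^3+[0,1)^3,\qquad B=F+[0,1)^3 .
\end{equation}

Three short lemmas replace the five steps above. They come down to
$9\nmid 4n$, one cosine identity, and an explicit list of frequencies. There
are no tilings, common spectra or cancellations to analyse. We also prove the
passage to Euclidean space, so nothing is quoted beyond the identities of
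Parseval and Plancherel. The gain is in the argument: our group is larger than
Zhang's, and we do not recover the planar case.

\subsection*{Sources of ideas}
Spectral sets whose size does not divide the order of the group were
introduced by Tao \cite{T}. Kolountzakis and Matolcsi \cite{KM2} found one with
six points in $\Z_8^3$. Lemma~\ref{lem:F} is a symmetric version of their
example, suggested by the form of their matrix in \cite{FMM}. Stacking sets in
layers comes from \cite{KM1,FMM}. The main new step, Lemma~\ref{lem:EF}, was
suggested by parity proofs of the Kochen--Specker theorem such as \cite{CEG},
which use overlapping orthogonal bases. Section~\ref{sec:R} is the transfer
method of \cite{T,M,KM1}, carried out in one step with an explicit constant.

\section{The finite example}

For a finite set $S\subset\Z^d$ let $\wh S(\eta)=\sum_{x\in S}e(\eta\cdot x)$.
This function is $\Z^d$-periodic, so $\wh S(v/m)$ makes sense for $v\in\Z_m^d$.
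Two frequencies $\lambda,\lambda'\in\R^d$ are \emph{orthogonal on $S$} if
$\wh S(\lambda-\lambda')=0$. A \emph{spectrum} of $S$ is a family of $|S|$
pairwise orthogonal frequencies. The corresponding exponentials then form an
orthogonal basis of $\ell^2(S)$.

\begin{lemma}\label{lem:E}
$E$ has no spectrum contained in $\frac1n\Z^3$.
\end{lemma}

\begin{proof}
Modulo $3$, the $d_j$ represent all four directions of the plane $\Z_3^2$.
Hence every element of the nine-element subgroup $H=512\,\Z_n^2\times\{0\}$ has
the form $(512t\,d_j,0)$, and so is a difference, modulo $n$, of two points
of~$E$.

Suppose $\Lambda\subset\frac1n\Z^3$ is a spectrum. The square matrix
$(e(\lambda\cdot x))_{\lambda\in\Lambda,\,x\in E}$ has orthogonal rows of equal
length, and therefore orthogonal columns. Thus
$\sum_\lambda e(\lambda\cdot h)=0$ for every nonzero $h\in H$, and
\[
4n=|\Lambda|=\sum_{\lambda\in\Lambda}\ \sum_{h\in H}e(\lambda\cdot h).
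\]
Each inner sum is $0$ or $9$. But $4n=3\cdot2^{11}$ is not divisible by $9$.
\end{proof}

\begin{lemma}\label{lem:F}
There are six vectors $\ell_{x,\eps}\in\Z_8^3$, indexed by $x\in\Z_3$ and
$\eps\in\{0,1\}$, such that the frequencies $\ell_{x,\eps}/8$ form a spectrum
of $F$.
\end{lemma}

\begin{proof}
We have $\wh F(v/8)=2\sum_{r=1}^3\cos(\pi v_r/4)$. Since
$\cos(\frac\pi2-\theta)+\cos\frac\pi2+\cos(\frac\pi2+\theta)=0$, this vanishes
whenever $v=(2-t,\,2,\,2+t)$, up to the order and the signs of the entries.

Take the six permutations of $(0,1,3)$, add $(2,2,2)$ to the three odd ones,
and index the results in any way. Up to order and signs, two vectors coming
from permutations of the same parity differ by $(1,2,3)$. Permutations of
opposite parity are related by a transposition, so the corresponding vectors
differ by $(2,2,2)+(-t,0,t)$ for some $t$, again up to order and signs. Both
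differences have the required form.
\end{proof}

\begin{lemma}\label{lem:EF}
$E\times F$ has a spectrum contained in $\frac1n\Z^6$.
\end{lemma}

\begin{proof}
Summing along each of the four lines gives, for $\xi\in\Z_n^2$ and $c\in\Z$,
\begin{equation}\label{eq:Ehat}
\wh E\Bigl(\frac{\xi}{n},\frac cn\Bigr)
=n\sum_{j\in[4]\,:\ d_j\cdot\xi=0} i^{\,cj}.
\end{equation}
Fix any bijection of sets $\beta\colon\Z_8^3\to\Z_{512}$. For each
$\omega=(x,y,\eps,q)\in\Z_3\times\Z_3\times\{0,1\}\times\Z_8^3$, define
$\xi_\omega\in\Z_n^2$ by the Chinese remainder theorem:
\[
\xi_\omega\equiv(x,y)\pmod 3,\qquad
\xi_\omega\equiv\bigl(\beta(q-\ell_{y,\eps}),\ \beta(q-\ell_{x,\eps})\bigr)
\pmod{512}.
\]
We claim that the frequencies
\[
\lambda_{\omega,c}=\Bigl(\frac{\xi_\omega}{n},\ \frac cn,\ \frac q8\Bigr)
\in\tfrac1n\Z^6,\qquad c\in[4],
\]
form a spectrum. There are $18\cdot512\cdot4=24n=|E\times F|$ indices
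$(\omega,c)$. So it suffices to show that, for $(\omega,c)\ne(\omega',c')$,
\[
\wh E\Bigl(\frac{\xi_\omega-\xi_{\omega'}}{n},\frac{c-c'}{n}\Bigr)\cdot
\wh F\Bigl(\frac{q-q'}{8}\Bigr)=0 .
\]
If $\omega=\omega'$, the first factor is $n\sum_{j=0}^3 i^{(c-c')j}=0$.

Let $\omega\ne\omega'$. By \eqref{eq:Ehat}, the first factor vanishes unless
$d_j\cdot\xi_\omega=d_j\cdot\xi_{\omega'}$ for some $j$. Suppose this holds
with $j\le2$. Reducing modulo $3$ and modulo $512$, and using that $\beta$ is
injective, we get
\[
y-jx=y'-jx',\qquad q-\ell_{x,\eps}=q'-\ell_{x',\eps'} .
\]
If $(x,\eps)=(x',\eps')$, these equations force $\omega=\omega'$. Hence
$(x,\eps)\ne(x',\eps')$. Since $q-q'=\ell_{x,\eps}-\ell_{x',\eps'}$, the second
factor vanishes by Lemma~\ref{lem:F}. The case $j=3$ is the case $j=0$ with the
roles of $x$ and $y$ exchanged.
\end{proof}

\section{Proof of the theorem}\label{sec:R}

Put $k=100$, $T=n[k]^3$ and $C=[0,1)^3$, so that \eqref{eq:AB} reads $A=E+T+C$
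and $B=F+C$. For a bounded set $\Omega$ of positive measure $|\Omega|$, write
$\wh\Omega(\eta)=\int_\Omega e(\eta\cdot x)\,dx$. The unit cubes making up $A$
are disjoint, so $|A|=k^3|E|$ and $\wh A=\wh E\,\wh T\,\wh C$. Moreover,
\begin{equation}\label{eq:zeros}
\begin{aligned}
\wh T(\eta)=0&\iff n\eta_r\in\tfrac1k\Z\setminus\Z\ \text{ for some }r,\\
\wh C(\eta)=0&\iff \eta_r\in\Z\setminus\{0\}\ \text{ for some }r.
\end{aligned}
\end{equation}

\subsection*{The product $A\times B$ is spectral}
Let $S=(E+T)\times F$, and consider the $|S|$ frequencies
\[
\lambda_{\omega,c}+\Bigl(\frac{g}{nk},\,0,0,0\Bigr),\qquad g\in[k]^3 .
\]
Two of them with different $g$ are orthogonal on $S$, because the factor
$\wh T$ of $\wh S$ vanishes by \eqref{eq:zeros}. Two with the same $g$ are
orthogonal by Lemma~\ref{lem:EF}. So they form a spectrum $\Sigma$ of $S$.

Since $A\times B=S+[0,1)^6$, we have
$L^2(A\times B)=\ell^2(S)\otimes L^2([0,1)^6)$. For $\sigma\in\Sigma$ and
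$z\in\Z^6$,
\[
e\bigl((\sigma+z)\cdot(s+u)\bigr)
=e(\sigma\cdot s)\;e\bigl((\sigma+z)\cdot u\bigr)
\qquad(s\in S,\ u\in[0,1)^6).
\]
As $\sigma$ varies, the first factors form an orthogonal basis of $\ell^2(S)$.
For each fixed $\sigma$, the second factors form an orthogonal basis of
$L^2([0,1)^6)$. Hence $\Sigma+\Z^6$ is a spectrum of $A\times B$.

\subsection*{The set $A$ is not spectral}
Suppose that $\Lambda$ is a spectrum of $A$. Let
\[
W=\tfrac1n[n]^3+\bigl[0,\tfrac1{nk}\bigr)^3\subset[0,1)^3,
\qquad |W|=k^{-3}.
\]
Parseval's identity gives $\sum_{\lambda\in\Lambda}|\wh A(\eta-\lambda)|^2=|A|^2$
for every $\eta$. Integrating over $\eta\in W$, we obtain
\[
\int_{\R^3}|\wh A(\tau)|^2\;\#\bigl(W\cap(\Lambda+\tau)\bigr)\,d\tau
=|A|^2|W|=|A|\,|E| .
\]
By Plancherel, $\int|\wh A|^2=|A|$. So for some $\tau$, the set
$W\cap(\Lambda+\tau)$ contains $|E|$ distinct points
$\mu_1,\dots,\mu_{|E|}$. By \eqref{eq:zeros}, neither $\wh T$ nor $\wh C$ has a
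zero in $W-W$. Hence $\wh E(\mu_a-\mu_b)=0$ for $a\ne b$.

Round each $\mu_a$ down to a point $\nu_a\in\frac1n\Z^3$. This changes each
coordinate of $\mu_a-\mu_b$ by less than $1/(nk)$. As $E\subset[n]^3$, it
follows that for $a\neq b$
\[
|\wh E(\nu_a-\nu_b)|\le|E|\cdot2\pi\cdot\frac{3n}{nk}=\frac{24\pi}{100}\,n<n .
\]
By \eqref{eq:Ehat}, $\wh E(\nu_a-\nu_b)$ is $n$ times a Gaussian integer, so it
is $0$. Thus the $\nu_a$ form a spectrum of $E$ contained in $\frac1n\Z^3$,
contradicting Lemma~\ref{lem:E}. \qed

\begin{remark}
The example is not an instance of Somlai's construction, because $E$ does not
tile $\Z_n^3$. Indeed, every vector of $\Z_3^2$ is orthogonal to some $d_j$
modulo $3$, so \eqref{eq:Ehat} shows that $\wh E>0$ on $\frac13\Z^3$. A tiling
complement $U$ would then satisfy $\wh U=0$ on $\frac13\Z^3\setminus\Z^3$, and
so would be equidistributed among the $27$ residue classes modulo $3$. But
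$|U|=n^2/4$ is not divisible by $27$.
\end{remark}

\end{document}
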